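\documentclass[10pt, leqno]{article}
\usepackage[margin=38mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[nointegrals]{wasysym}
\usepackage[parfill]{parskip}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{.5em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{.4em}{}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{.3em}{}[.]

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Md}{M^{\delta}}
\newcommand{\grt}{\mathfrak{grt}_1}
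\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dce}{d_{\mathsf{CE}}}
\newcommand{\triang}{\triangle}
\newcommand{\pent}{\mbox{\pentagon}}

\title{Brown's dihedral moduli spaces, framed configurations\\ and the Grothendieck-Teichm\"uller Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
We give a short proof of Alm's theorem that the homology operad of Brown's dihedral moduli spaces has, as its Hochschild cohomology in degree zero, the Grothendieck-Teichm\"uller Lie algebra and two further classes. We compare Brown's spaces with framed configuration spaces, one boundary divisor at a time, and then apply the Eilenberg-Zilber theorem. No graph complexes and no bases of chord diagrams are needed.
\end{abstract}

\section*{Introduction}

Brown's dihedral moduli space \(\Md_{0,n+1}\) is an affine variety lying between \(M_{0,n+1}\) and its stable compactification \cite{Brown09}. Gluing of curves makes these varieties a nonsymmetric operad \(\Md\) whose binary part is a point. The rational homology operad therefore receives a morphism from the associative operad, and has Hochschild cohomology. The main theorem of Alm's paper \cite{Alm18} is that the Knizhnik-Zamolodchikov (KZ) connection induces an isomorphism of vector spaces
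\[
  \Q\triang\oplus\Q\pent\oplus\grt \;\cong\; R^0\Der\bigl(\As,H_*(\Md)\bigr).
\]
Here \(\grt\) is the Grothendieck-Teichm\"uller Lie algebra, \(\triang\) is the class of the point \(\Md_{0,3}\), and \(\pent\) is a basis vector of \(H_2(\Md_{0,5})\).

Alm's argument, the only one we know of, starts from the chord diagram basis of \cite{AlmPetersen17}. It passes through the open moduli spaces to the Batalin-Vilkovisky operad, and replaces that operad by a version of Kontsevich's operad of graphs \cite{Kontsevich99}. It ends with a computation by Turchin and Willwacher \cite{TurchinWillwacher18}, which rests on Willwacher's identification of \(\grt\) with graph cohomology \cite{Willwacher15}. We use none of these results.

Our proof is cosimplicial. Let \(Y(n)\) be the space of \(n\) framed points in the plane and \(\g(n)\) the framed braid Lie algebra. For each weight \(w\geq 2\) we construct two isomorphisms between cohomology groups of cosimplicial vector spaces:
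\[
  H^3(\g_w)\;\xrightarrow{\ \sim\ }\; H^{w+2}\bigl(H_w(Y)\bigr)\;\xrightarrow{\ \sim\ }\; H^{w+2}\bigl(H_w(\Md)\bigr).
\]
On the left are the solutions of the pentagon equation, and on the right is the group to be computed. The first map is an isomorphism because \(\g\) has no cohomology below degree three, so that its \(k\)th exterior power has none below degree \(3k\). For the second, we remove the boundary divisors in lexicographic order and see that each of them contributes a contractible complex.

Besides textbook material we quote three things, all of which also enter \cite{Alm18}: Brown's description of the boundary of \(\Md\), the theorems of Arnold and Kohno on the cohomology of pure braids, and Furusho's theorem that the pentagon equation implies the other equations of \(\grt\).

Several ideas have precedents. The passage from dihedral to framed braids comes from \cite{Alm16, Alm18}. Our contraction is the pullback that forgets the first point, which Alm applies to forms of top degree in \cite[section 3.2]{Alm18}. Dupont and Vallette \cite{DupontVallette17} use forgetful maps to lift forms from the boundary. The vanishing for exterior powers is a Hochschild counterpart of Tamarkin's vanishing argument for Harrison cohomology \cite{Tamarkin02}, and the comparison of the homology of configuration spaces with the cosimplicial braid Lie algebra is familiar from the study of long knots \cite{ALTV08}. Our contribution is the filtration of section 3, and the observation that after it a count of degrees suffices.

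Sections 1 and 2 set up notation and the moduli spaces. Section 3 establishes the second isomorphism above and section 4 the first. Section 5 combines them and identifies the composite with Alm's map. Section 6 collects a few remarks.

\section{Notation and terminology}

An \emph{interval} of \([n]=\{1,\dots,n\}\) is a nonempty subset \([i,j]=\{i,\dots,j\}\). We call an interval \(I\) a \emph{chord} if \(1<\#I<n\), and a \emph{side} otherwise. For \(n\geq 2\) these are the chords and sides of an \((n+1)\)-gon. Two intervals \emph{cross} if they meet and neither contains the other. A side crosses nothing.

\subsection{Residues}

Varieties are identified with their complex points, and (co)homology is singular with rational coefficients. An invertible function \(u\) has a class \([u]\in H^1\), represented by \(d\log u/2\pi i\). If a function \(u\) on a smooth variety \(U\) cuts out a smooth reduced divisor \(D\), there is an exact Gysin sequence
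\[
  \dots\to H^p(U)\to H^p(U\setminus D)\xrightarrow{\Res} H^{p-1}(D)\to H^{p+1}(U)\to\dots,
\]
and \(\Res([u]\,\beta)=\beta|_D\) for every \(\beta\in H^*(U)\).

\subsection{Cosimplicial vector spaces}

A simplicial vector space is a complex under \(d=\sum(-1)^id_i\), and a cosimplicial vector space \(V\) is a complex under \(\partial=\sum(-1)^i\partial_i\). We write \(H^q(V)\) for the cohomology at \(V(q)\). Our spaces are graded by a \emph{weight} and are finite-dimensional in each arity and weight, so we can dualise freely. We use two standard facts \cite[chapter 8]{Weibel94}. Dividing a simplicial vector space by its degenerate elements does not change its homology. By the Eilenberg-Zilber theorem, the arity-wise tensor product satisfies \(H^*(V\otimes W)\cong H^*(V)\otimes H^*(W)\).

\section{Preliminaries on moduli spaces}

\subsection{The spaces}

\subsubsection{Framed configurations}

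For \(n\geq 0\), let \(Y(n)\) be the space of distinct points \(z_1,\dots,z_n\in\C\), up to translation, together with framings \(v_1,\dots,v_n\in\C^*\). Put \(z_{ij}=z_j-z_i\) for \(i<j\), put \(z_{ii}=v_i\), and let \(z_{ij}=1\) when \(i=0\) or \(j=n+1\). Every interval has an invertible function
\[
  u_{[i,j]}=\frac{z_{ij}\,z_{i-1,j+1}}{z_{i-1,j}\,z_{i,j+1}}.
\]
By telescoping, these functions satisfy
\begin{equation}\label{eq:tele}
  z_{pq}=\prod_{J\ni p,q}u_J\qquad(1\leq p\leq q\leq n),
\end{equation}
and they are determined by these equations.

Let \(n\geq 2\) and write \(M_0(n)=M_{0,n+1}\), with the last marked point at infinity. The \(u_c\), for \(c\) a chord, are cross-ratios. They are Brown's dihedral coordinates on \(M_0(n)\). On the other hand \(u_{[n]}=z_n-z_1\), and \(u_{\{i\}}/v_i\) depends only on the points \(z_j\). The chord and side coordinates thus give a decomposition
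\[
  Y(n)=M_0(n)\times(\C^*)^{n+1}.
\]

\subsubsection{Brown's spaces}\label{sec:brown}

We need the following facts from \cite[section 2]{Brown09}. The space \(\Md(n)=\Md_{0,n+1}\) is the closure of \(M_0(n)\) in the affine space with coordinates \(u_c\). It is smooth, and \(M_0(n)\) is the locus where no \(u_c\) vanishes. For a chord \(I\), the function \(u_I\) cuts out a smooth reduced divisor, on which \(u_J=1\) for every \(J\) that crosses \(I\). The remaining coordinates identify this divisor with \(\Md(n/I)\times\Md(I)\), where \(n/I\) is \([n]\) with \(I\) collapsed to a point. The inclusions of these divisors are the operad compositions.

Let \(X(n)\) be the closure of \(Y(n)\) in the affine space with coordinates \(u_I\), where \(I\) now runs through all intervals. Then \(X(0)\) is a point, \(X(1)=\C\), and
\[
  X(n)=\Md(n)\times\C^{n+1}\qquad(n\geq 2).
\]
Let \(D_I\subset X(n)\) be the divisor \(u_I=0\), and put
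\[
  A(n)=H^*(X(n)),\qquad B(n)=H^*(Y(n)).
\]
Thus \(A(n)=H^*(\Md(n))\) for \(n\geq 2\). The weight is the cohomological degree.

\subsubsection{The Hochschild complex}\label{sec:hoch}

For \(n\geq 3\) define the \emph{corner chords}
\[
  c_0=[2,n],\qquad c_i=[i,i+1]\ \ (0<i<n),\qquad c_n=[1,n-1].
\]
The divisor of \(c_i\) in \(\Md(n)\) is a copy of \(\Md(n-1)\), and we denote its inclusion by \(\partial_i\). The complex that computes \(R^*\Der(\As,H_*(\Md))\) is the product of the spaces \(H_w(\Md(n))\), \(n\geq 2\), placed in degree \(n-2-w\), with differential \(\sum(-1)^i\partial_i\). The weight \(w\) part of \(R^0\Der\) is therefore the cohomology at \(H_w(\Md(w+2))\).

\subsection{The simplicial structure}

\subsubsection{Arnold's presentation}

Put \(\omega_{pq}=\omega_{qp}=[z_{pq}]\). By \cite{Arnold69} and the K\"unneth formula, \(B(n)\) is the exterior algebra on the \(\omega_{pq}\), \(p\leq q\), modulo the relations
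\[
  \omega_{pq}\omega_{qr}+\omega_{qr}\omega_{rp}+\omega_{rp}\omega_{pq}=0
\]
for distinct \(p,q,r\). If two indices coincide, this relation holds already in the exterior algebra. Also, each of its terms involves all three indices. Hence any partially defined map \(f\colon[n]\to[m]\) induces an algebra morphism
\[
  f_*\colon B(n)\to B(m),\qquad \omega_{pq}\mapsto\omega_{f(p)f(q)},
\]
where the right side is zero if \(f(p)\) or \(f(q)\) is undefined.

For \(0\leq i\leq n\), let \(f_i\colon[n]\to[n-1]\) send \(p\) to \(p\) if \(p\leq i\) and to \(p-1\) if \(p>i\), leaving it undefined when this value is \(0\) or \(n\). These maps and the increasing injections \([n]\to[n+1]\) are the faces and degeneracies of the simplicial circle, with the base point left out. So \(B\) is a simplicial algebra, with faces \(d_i=(f_i)_*\).

\subsubsection{Interval classes}

Put \(\alpha_J=[u_J]\). By \eqref{eq:tele} we have \(\omega_{pq}=\sum_{J\ni p,q}\alpha_J\), and the \(\alpha_J\) are a basis of \(B^1(n)\). The faces are given in this basis by
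\begin{equation}\label{eq:face}
  d_i\alpha_J=
  \begin{cases}
    \alpha_K & \text{if } J=f_i^{-1}(K)\text{ for an interval }K,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
Indeed, this rule sends \(\omega_{pq}\) to the sum of the \(\alpha_K\) with \(K\ni f_i(p),f_i(q)\), as it should.

\subsubsection{Forgetful maps}

An increasing injection \(\lambda\colon[m]\to[n]\) gives a map \(\pi_\lambda\colon Y(n)\to Y(m)\), which forgets the points outside its image and induces \(\lambda_*\) on cohomology. We have
\begin{equation}\label{eq:forget}
  \pi_\lambda^*u_K=\prod_{J\,:\,\lambda^{-1}(J)=K}u_J,
\end{equation}
because on either side the product over all \(K\ni p,q\) is \(z_{\lambda(p)\lambda(q)}\). These expressions are polynomial, so \(\pi_\lambda\) extends to a map \(X(n)\to X(m)\).

\section{Removing the boundary}

In this section we show that the restriction \(A\to B\) is a quasi-isomorphism of simplicial vector spaces.

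\subsection{One divisor at a time}

Say that an interval has \emph{type} \((a,b)\) if there are \(a\) points to its left and \(b\) points to its right. Order the types, and hence the intervals of \([n]\), lexicographically. Thus \(J\prec I\) if \(J\) starts to the left of \(I\), or if it starts where \(I\) does and is longer. The open sets
\[
  U_I=\{\,u_J\neq 0\text{ for all }J\prec I\,\}\subset X(n)
\]
form a decreasing chain. The first is \(X(n)\), the successor of \(U_I\) is \(U_I\setminus D_I\), and removing the last divisor leaves \(Y(n)\).

Fix an interval \(I=[a+1,a+k]\) of type \((a,b)\), so that \(n=a+k+b\). Let
\[
  \lambda\colon[a+1+b]\to[n],\qquad\mu\colon[k]\to[n]
\]
be the increasing injections such that \(\lambda\) omits \(a+2,\dots,a+k\) and \(\mu\) has image \(I\). Below, \(U_{\{a+1\}}\) and \(D_{\{a+1\}}\) are taken in \(X(a+1+b)\), and \(D_{[k]}\) is taken in \(X(k)\).

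\begin{lem}\label{lem:retract}
The map \(\rho=(\pi_\lambda,\pi_\mu)\) sends \(U_I\) into \(U_{\{a+1\}}\times X(k)\), and it restricts to a homotopy equivalence \(D_I\cap U_I\to U_{\{a+1\}}\times X(k)\).
\end{lem}

\begin{proof}
If \(\lambda^{-1}(J)\prec\{a+1\}\), then \(J\) starts to the left of \(I\) or strictly contains \(I\). In both cases \(J\prec I\), so the first claim follows from \eqref{eq:forget}.

The intervals \(J\neq I\) that do not cross \(I\) are of two kinds. Those disjoint from \(I\) or containing it correspond, by \(J\mapsto\lambda^{-1}(J)\), to the intervals \(K\neq\{a+1\}\) of \([a+1+b]\). Those inside \(I\) correspond, by \(J\mapsto\mu^{-1}(J)\), to the intervals \(K\neq[k]\) of \([k]\). Matching each \(u_J\) with the corresponding \(u_K\) gives an isomorphism
\[
  D_I\cong D_{\{a+1\}}\times D_{[k]}.
\]
This is \ref{sec:brown} if \(I\) is a chord, and is trivial if \(I\) is a side. The isomorphism is the restriction of \(\rho\). Indeed, for each of the above \(K\), all factors of \eqref{eq:forget} except the matching \(u_J\) belong to intervals that cross \(I\), and so equal \(1\) on \(D_I\). For \(K=\{a+1\}\) and \(K=[k]\) the product contains \(u_I\), and so vanishes on \(D_I\).

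The intervals \(J\prec I\) that do not cross \(I\) are of the first kind, and they correspond exactly to the \(K\prec\{a+1\}\). Hence \(\rho\) maps \(D_I\cap U_I\) isomorphically onto \((D_{\{a+1\}}\cap U_{\{a+1\}})\times D_{[k]}\). Since \(\{a+1\}\) and \([k]\) are sides, \(U_{\{a+1\}}\times X(k)\) is the product of this variety with \(\C^2\).
\end{proof}

Let \(F_{a,b}(n)\) be the subalgebra of \(B(n)\) generated by the image of \(A(n)\) and the \(\alpha_J\) of type at most \((a,b)\). Define \(F^{<}_{a,b}(n)\) likewise, using the types strictly less than \((a,b)\). The two agree if \(n\leq a+b\). Put \(V_{a,b}=F^{<}_{a,b}(a+1+b)\).

\begin{prop}\label{prop:graded}
The restriction \(A(n)\to B(n)\) is injective. For \(n=a+k+b\) with \(k\geq 1\), the map
\[
  V_{a,b}\otimes A(k)\to F_{a,b}(n)/F^{<}_{a,b}(n),\qquad v\otimes\beta\mapsto\alpha_I\,\lambda_*(v)\,\mu_*(\beta),
\]
is an isomorphism.
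\end{prop}

\begin{proof}
For a class \(\eta\) on \(U_{\{a+1\}}\times X(k)\), the class \(\alpha_I\,\rho^*\eta\) on \(U_I\setminus D_I\) has residue \(\rho^*\eta|_{D_I\cap U_I}\). By lemma \ref{lem:retract}, every class on \(D_I\cap U_I\) arises in this way from a unique \(\eta\). The Gysin sequence therefore splits into short exact sequences, and
\[
  H^*(U_I\setminus D_I)=H^*(U_I)\oplus\alpha_I\,\rho^*\bigl(H^*(U_{\{a+1\}})\otimes A(k)\bigr),
\]
where the second summand is a copy of the tensor product. So all restrictions along the chain of open sets are injective, and each step adjoins the one generator \(\alpha_I\). By induction on \(I\) we get \(H^*(U_I)=F^{<}_{a,b}(n)\) and \(H^*(U_I\setminus D_I)=F_{a,b}(n)\). In particular \(H^*(U_{\{a+1\}})=V_{a,b}\), and the proposition follows.
\end{proof}

\subsection{Every divisor contributes an acyclic complex}

\begin{lem}\label{lem:faces}
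\(A\) is a simplicial subalgebra of \(B\), and for \(n\geq 3\) the face \(d_i\) restricts to \(\partial_i^*\colon H^*(\Md(n))\to H^*(\Md(n-1))\).
\end{lem}

\begin{proof}
The degeneracies preserve \(A\) because the forgetful maps extend to \(X\). For \(n\leq 2\) we have \(A(n)=\Q\), so it remains to treat the faces for \(n\geq 3\).

Put \(c=c_i\), and let \(U\subset\Md(n)\) be the open set where \(u_J\neq 0\) for all chords \(J\neq c\). It is the union of \(M_0(n)\) and the divisor \(D=\{u_c=0\}\cong M_0(n-1)\). A chord \(J\neq c\) has the form \(f_i^{-1}(K)\) exactly when it does not cross \(c\). By \ref{sec:brown} and \eqref{eq:face}, its class therefore satisfies \(\alpha_J|_D=d_i\alpha_J\).

The K\"unneth factor \(H^*(M_0(n))\) of \(B(n)\) is generated by the chord classes. So any \(\beta\in A(n)\) can be written \(\beta_0+\alpha_c\beta_1\), where \(\beta_0\) and \(\beta_1\) are polynomials in the classes of the other chords. Taking residues along \(D\) gives
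\[
  0=\Res(\beta)=d_i\beta_1,\qquad \beta|_D=\Res(\alpha_c\beta)=\Res(\alpha_c\beta_0)=d_i\beta_0.
\]
Hence \(d_i\beta=d_i\beta_0=\beta|_D\), which is the image of \(\partial_i^*\beta\) in \(B(n-1)\).
\end{proof}

\begin{thm}\label{thm:compare}
The inclusion \(A\to B\) is a quasi-isomorphism.
\end{thm}

\begin{proof}
By \eqref{eq:face}, \(d_i\alpha_J\) is zero or is the class of an interval whose type is at most that of \(J\). The type stays the same only when \(J\) contains both \(i\) and \(i+1\). By this and lemma \ref{lem:faces}, \(F_{a,b}\) and \(F^{<}_{a,b}\) are subcomplexes. They form a filtration from \(A\) to \(B\) that has finitely many steps in each arity. It suffices to show that each \(F_{a,b}/F^{<}_{a,b}\) is acyclic.

Consider an element \(\alpha_I\,\lambda_*(v)\,\mu_*(\beta)\) as in proposition \ref{prop:graded}. Every face other than \(d_{a+1},\dots,d_{a+k-1}\) kills \(\alpha_I\) or lowers its type, and so sends the element into \(F^{<}_{a,b}\). Let \(I',\lambda',\mu'\) be the data of type \((a,b)\) in arity \(n-1\). For \(1\leq j\leq k-1\) we have
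\[
  d_{a+j}\alpha_I=\alpha_{I'},\qquad f_{a+j}\circ\lambda=\lambda',\qquad f_{a+j}\circ\mu=\mu'\circ f_j.
\]
Up to the sign \((-1)^a\), the quotient complex is thus the tensor product of the fixed space \(V_{a,b}\) with
\[
  0\leftarrow A(1)\xleftarrow{\ d'\ }A(2)\xleftarrow{\ d'\ }A(3)\leftarrow\cdots,\qquad d'=\sum_{j=1}^{k-1}(-1)^jd_j\ \text{ on }A(k).
\]
Let \(s\colon A(k)\to A(k+1)\) be the degeneracy induced by \(p\mapsto p+1\). Then \(d_1s=\id\), and \(d_{j+1}s=sd_j\) for \(1\leq j\leq k-1\). Hence \(d's+sd'=-\id\).
\end{proof}

\section{GRT and Hochschild cohomology}

\subsection{The pentagon equation}

The braid Lie algebra \(\ft(n)\) has generators \(t_{pq}=t_{qp}\) of weight one, for \(p\neq q\) in \([n]\). The relations are \([t_{pq},t_{rs}]=0\) and \([t_{pq},t_{pr}+t_{qr}]=0\), for distinct indices. It is abelian for \(n\leq 2\), and \(\ft(3)\) is the product of the free Lie algebra on \(t_{12},t_{23}\) with the central line spanned by \(t_{12}+t_{13}+t_{23}\).

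The \emph{pentagon equation} for a Lie series \(\psi(x,y)\) is the following identity in the completion of \(\ft(4)\):
\begin{multline}\label{eq:pent}
  \psi(t_{23},t_{34})-\psi(t_{13}+t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})\\
  -\psi(t_{12},t_{23}+t_{24})+\psi(t_{12},t_{23})=0.
\end{multline}
By definition, \(\grt\) consists of the solutions that also satisfy \(\psi(x,y)+\psi(y,x)=0\) and \(\psi(x,y)+\psi(y,z)+\psi(z,x)=0\) for \(x+y+z=0\).

\begin{thm}[Furusho]\label{thm:furusho}
The solutions of \eqref{eq:pent} form the space \(\Q\,[x,y]\oplus\grt\), spanned by the commutator of \(x\) and \(y\) and by \(\grt\). The second summand lies in weights at least three.
\end{thm}

This is \cite[Theorem 3]{Furusho10}. The pentagon equation is written there as a five-cycle relation; Lemma 5 of that paper shows how to pass between the two forms.

\subsection{Framed braids}

\subsubsection{Holonomy Lie algebras}

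Let \(R\) be a graded commutative algebra of finite type. Its \emph{holonomy Lie algebra} \(\mathfrak{h}\) is the free Lie algebra on \((R^1)^\vee\), modulo the image of the transposed product \((R^2)^\vee\to\Lambda^2(R^1)^\vee\). It is a contravariant functor of \(R\). The identity of \(R^1\) extends to a natural morphism \(C^*(\mathfrak{h})\to R\) from the Chevalley-Eilenberg cochain algebra.

When \(R\) is the cohomology of the configuration space of \(n\) points in \(\C\), we have \(\mathfrak{h}=\ft(n)\), and the morphism is the KZ connection. Kohno's theorem \cite{Kohno85}, for which see also \cite{Bezrukavnikov94}, says that it is a quasi-isomorphism. By the K\"unneth formula the same holds for \(B(n)\) and for \(H^*(M_0(n))\), as these algebras differ from \(R\) only by exterior factors.

Let \(\g(n)\) be the holonomy Lie algebra of \(B(n)\), with generators \(t_{pq}\) dual to the \(\omega_{pq}\). It is the product of \(\ft(n)\) and the abelian Lie algebra on \(t_{11},\dots,t_{nn}\). By functoriality \(\g\) is a cosimplicial Lie algebra. The coface \(\partial_i\) sends \(t_{pq}\) to the sum of all generators whose indices are mapped onto \(\{p,q\}\) by \(f_i\).

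Write a subscript \(w\) for the part of weight \(w\), and \(H_w(Y)\) for the dual of \(B^w\). Kohno's theorem amounts to an exact sequence of cosimplicial vector spaces, for every \(w\geq 1\):
\begin{equation}\label{eq:koszul}
  0\to H_w(Y)\to(\Lambda^w\g)_w\xrightarrow{\dce}\cdots\xrightarrow{\dce}(\Lambda^2\g)_w\xrightarrow{\dce}\g_w\to 0.
\end{equation}

\subsubsection{Cohomology in low degrees}

\begin{lem}\label{lem:low}
The complex \(\g_1=H_1(Y)\) is acyclic. For \(w\geq 2\), we have \(H^q(\g_w)=0\) if \(q\leq 2\), and \(H^3(\g_w)\) is the space of solutions of \eqref{eq:pent} of weight \(w\).
\end{lem}

\begin{proof}
Modulo degenerate elements, \(B^1\) has the basis \(\omega_{11}\in B(1)\), \(\omega_{12}\in B(2)\), and \(d\omega_{12}=-\omega_{11}\). So \(B^1\) and its dual \(\g_1\) are acyclic. For \(w\geq 2\) we have \(\g_w=\ft_w\). This vanishes in arities at most two, and in arity three it consists of the Lie polynomials \(\psi(t_{12},t_{23})\) of weight \(w\). The five terms of \(\partial\psi\) are those of \eqref{eq:pent}.
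\end{proof}

\begin{prop}\label{prop:shift}
For \(w\geq 2\), the connecting homomorphisms of \eqref{eq:koszul} give an isomorphism \(H^3(\g_w)\cong H^{w+2}(H_w(Y))\).
\end{prop}

\begin{proof}
By lemma \ref{lem:low}, \(\g\) has no cohomology below degree three. By the Eilenberg-Zilber theorem, \(\g^{\otimes k}\) has none below degree \(3k\). The same is then true of its direct summand \((\Lambda^k\g)_w\).

Let \(Z_k\subset(\Lambda^k\g)_w\) be the kernel of \(\dce\), so that \(Z_1=\g_w\) and \(Z_w=H_w(Y)\). For \(2\leq k\leq w\) we have a short exact sequence
\[
  0\to Z_k\to(\Lambda^k\g)_w\to Z_{k-1}\to 0.
\]
Since \(k+2<3k\), the middle term has no cohomology in degrees \(k+1\) and \(k+2\). Hence \(H^{k+1}(Z_{k-1})\cong H^{k+2}(Z_k)\). Compose these isomorphisms for \(k=2,\dots,w\).
\end{proof}

Explicitly, given a solution \(\psi\) of weight \(w\), choose elements \(\xi_k\in\Lambda^k\g(k+1)\) of weight \(w\) such that
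\begin{equation}\label{eq:zigzag}
  \dce\,\xi_2=\psi(t_{12},t_{23}),\qquad \dce\,\xi_{k+1}=\partial\xi_k\quad(2\leq k<w).
\end{equation}
The image of \(\psi\) is the class of \(\partial\xi_w\in H_w(Y(w+2))\).

\section{Proof of the main theorem}

We can now prove the theorem of \cite{Alm18}.

\begin{thm*}
There is an isomorphism \(\Q\triang\oplus\Q\pent\oplus\grt\to R^0\Der(\As,H_*(\Md))\), and it is induced by the regularised KZ connection.
\end{thm*}

\subsection{The isomorphism}

We go through the weights, using \ref{sec:hoch}. In weight zero the complex starts with \(H_0(\Md(2))=\Q\triang\), and \(\partial\triang=0\) because four equal terms occur with alternating signs.

For \(w\geq 1\), the cohomology in arity \(w+2\) is unaffected by adding the arities zero and one. By lemma \ref{lem:faces} and the dual of theorem \ref{thm:compare}, it equals \(H^{w+2}(H_w(Y))\). For \(w=1\) this is zero, by lemma \ref{lem:low}. For \(w\geq 2\) it is the space of solutions of \eqref{eq:pent} of weight \(w\), by proposition \ref{prop:shift} and lemma \ref{lem:low}. Taking the product over all weights and applying theorem \ref{thm:furusho}, we obtain
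\[
  \Q\triang\oplus\Q\,[x,y]\oplus\grt\;\xrightarrow{\ \sim\ }\;R^0\Der\bigl(\As,H_*(\Md)\bigr).
\]

The commutator \([x,y]\) goes to a nonzero element \(\pent\) of \(H_2(\Md(4))\), and this space is a line. Indeed, \(H^*(\Md(4))\) embeds in \(H^*(M_0(4))\), so it vanishes above degree two. It vanishes in degree one since the \(\alpha_c\) have independent residues. Finally, summing over the strata gives the Euler characteristic \(2-5+5=2\).

\subsection{Comparison with the KZ connection}

We recall Alm's map. The dihedral braid Lie algebra \(\fd(n)\) is the holonomy Lie algebra of \(H^*(M_0(n))\), with generators \(\delta_c\) dual to the chord classes \(\alpha_c\). Its cofaces are the transposes of the \emph{regularised restrictions} \(\Reg_{c_i}\). These are the algebra morphisms that kill \(\alpha_J\) if \(J\) equals or crosses \(c_i\), and send it to \(\alpha_{f_i(J)}\) otherwise. A solution \(\psi\) gives a cocycle \(\psi(\delta_{12},\delta_{23})\) in the Hochschild complex of the Chevalley-Eilenberg chains of \(\fd\). The KZ connection \(\sum\alpha_c\delta_c\) converts it into a cocycle with values in \(H_*(M_0)\), and one then restricts this functional to the forms that are regular on \(\Md\).\footnote{In \cite{Alm18} the last step is phrased in terms of a regularisation, which is a left inverse of the inclusion \(H^*(\Md)\subset H^*(M_0)\). The diagram in section 5.2 of that paper shows that the map meant is the one described here.} In other words, one solves \eqref{eq:zigzag} in \(\fd\) instead of \(\g\), and pushes \(\partial\xi_w\) forward along \(M_0\subset\Md\). Other sign conventions for the total complex change the result by a sign that depends only on \(w\).

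Let \(r\colon B(n)\to H^*(M_0(n))\) be the K\"unneth projection, which kills the classes of the sides. By \eqref{eq:face}, the face \(d_i\) sends \(\alpha_{c_i}\) to the class of a side, and it sends the class of a side to the class of a side or to zero. Hence \(r\circ d_i=\Reg_{c_i}\circ r\). So \(r\) induces injections
\[
  \gamma\colon\fd(n)\to\g(n),\qquad\gamma(\delta_c)=\sum_{p\leq q,\ p,q\in c}t_{pq},
\]
which commute with the cofaces and are compatible with the KZ connections. The \(t_{pp}\) are central, so \(\gamma\) sends \(\psi(\delta_{12},\delta_{23})\) to \(\psi(t_{12},t_{23})\) in weights at least two. It thus carries a solution of \eqref{eq:zigzag} in \(\fd\) to a solution in \(\g\). On \(A(n)\), the map \(r\) is the restriction from \(\Md(n)\) to \(M_0(n)\). The two solutions therefore give the same class in \(H_w(\Md(w+2))\), and our isomorphism is Alm's map.\hfill\qedsymbol

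\section{Context and consequences}

\subsection{Other degrees}

Theorem \ref{thm:compare} holds in every degree, and \(H_*(Y)\) is the collection underlying the Batalin-Vilkovisky operad. The comparison with that operad, made in degree zero in \cite{Alm18}, therefore extends to the whole cosimplicial complexes. Since even \(k+3<3k\) for \(k\geq 2\), the proof of proposition \ref{prop:shift} also works one degree higher, and gives
\[
  R^1\Der\bigl(\As,H_*(\Md)\bigr)\cong\prod_{w\geq 2}H^4(\ft_w).
\]
The deformation complex of \(\As_\infty\to H_*(\Md)\) has shifted degrees and contains the identity in arity one, whose coboundary is \(\pm\triang\). Its cohomology in degree one is thus \(\Q\pent\oplus\grt\), which is the second form of Alm's theorem. We also note that proposition \ref{prop:graded} reproves the injectivity of \(H^*(\Md)\to H^*(M_0)\), due to \cite{AlmPetersen17, DupontVallette17}.

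\subsection{The role of the framings}

One cannot replace \(Y\) by \(M_0\) in theorem \ref{thm:compare}. The element \(\psi=x-y\) satisfies the cocycle equation in \(\fd\),
\[
  \psi(\delta_{23},\delta_{34})-\psi(\delta_{13},\delta_{34})+\psi(\delta_{13},\delta_{24})-\psi(\delta_{12},\delta_{24})+\psi(\delta_{12},\delta_{23})=0,
\]
where \(\delta_{ij}\) belongs to the chord \([i,j]\). It gives a nonzero class in \(R^0\Der(\As,H_*(M_0))\) of weight one, whereas \(H_1(\Md(3))=0\). So the push-forward from \(M_0\) to \(\Md\) is not injective on degree zero cohomology, although section 3.2 of \cite{Alm18} asserts that it is an isomorphism. Section 5 above shows that it is surjective.

\subsection{Multiple zeta values}

Alm derives from the theorem a surjection from the graded dual of \(\Q\pent\oplus\grt\) onto the indecomposable motivic multiple zeta values. It is bijective precisely if the Deligne-Drinfeld conjecture holds. A proof of that conjecture has recently been given by OpenAI \cite{OpenAI26}; see also Willwacher's account \cite{Willwacher26}. Nothing in the present paper depends on it.

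\end{document}
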